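\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\weakto{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of uniqueness and nondegeneracy for fractional least-energy solutions in large symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dieb, Ianni, and Salda\~na: in large balls, and in other large symmetric domains, the Dirichlet problem for $(-\Delta)^su+\lambda u=u^p$ has exactly one least-energy solution, which is nondegenerate. As in the original proof, we use the theorem of Frank, Lenzmann, and Silvestre on the problem in $\R^N$. Everything else is obtained from the weak formulation, by truncations and difference quotients. No regularity theory, Hopf lemma, or Pohozaev-type identity is needed.
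\end{abstract}

\noindent\textsc{Keywords:} Fractional Laplacian, least-energy solutions, nondegeneracy, difference quotients.
\medskip

\noindent\textsc{MSC2020:} 35R11, 35A02, 35B06.

\section{Introduction and main results}

For subcritical exponents, the local problem
\[
-\Delta u+\lambda u=u^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
has exactly one positive solution when $\Omega$ is a ball; see \cite{GNN} for $\lambda=0$ and \cite{K} for $\lambda>0$. Dancer \cite{D} obtained uniqueness for $\lambda>0$ in large symmetric domains, where ODE methods do not apply directly. A basic tool in symmetric domains is that the solutions of the linearized equation inherit the symmetries of $\Omega$. This is shown by comparing them with the partial derivatives of $u$, see \cite{DGP}.

This note concerns the nonlocal problem
\begin{equation}\label{P}
(-\Delta)^su+\lambda u=u^p\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
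\end{equation}
where, throughout,
\[
N\geq1,\qquad s\in(0,1),\qquad \lambda>0,\qquad 1<p<2^\star_s-1,
\]
with $2^\star_s:=\frac{2N}{N-2s}$ if $N>2s$ and $2^\star_s:=\infty$ otherwise. Solutions of \eqref{P} are always weak, non-negative, and nontrivial. A solution $u$ is \emph{nondegenerate} if $\mu=0$ is not an eigenvalue of
\begin{equation}\label{L}
(-\Delta)^sv+\lambda v-pu^{p-1}v=\mu v\quad\text{in }\Omega,\qquad v=0\quad\text{in }\R^N\setminus\Omega.
\end{equation}

In $\R^N$, ground states are unique and nondegenerate up to translations \cite{FL,FLS}. In bounded domains, the first results required $s$ or $p$ to be close to $1$ \cite{DIS22}. Dieb, Ianni, and Salda\~na \cite{DIS} then treated least-energy solutions in large symmetric domains, for all $s$ and $p$. Fall and Weth \cite{FW1,FW2} have since covered solutions of Morse index one in balls of every radius. For $\lambda=0$, see also \cite{DP} and the recent work \cite{DMIS} on almost critical exponents.

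Our purpose is to give a simpler proof of the theorem of \cite{DIS}, in the following form.

\begin{theorem}\label{main}
Let $D\subset\R^N$ be a bounded Lipschitz domain which, for every $i=1,\ldots,N$, is convex in the $x_i$-direction and symmetric about $\{x_i=0\}$. There is $R_0=R_0(D,p,\lambda,s)\geq1$ such that, for all $R\geq R_0$, problem \eqref{P} in $\Omega=RD$ has exactly one least-energy solution, and this solution is nondegenerate.
\end{theorem}

When $D$ is the unit ball and $N\geq 2$, this is \cite[Theorem 1.1]{DIS}. The statement also contains \cite[Theorem 1.4]{DIS}, where $D$ is invariant under $O(m_1)\times\dots\times O(m_\ell)$ with $m_j\geq2$ and $\sum m_j=N$, since this group contains the coordinate reflections. In \cite{DMIS} the theorem is already quoted for domains with only reflection symmetries, so the contribution of this note lies in the proof.

The main difficulty is that the limit problem in $\R^N$ is degenerate in the antisymmetric directions, because of translations. Letting $R\to\infty$ and using \cite{FLS} therefore cannot exclude an antisymmetric kernel in $RD$. This is done by the next result, which holds in domains of any size.

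\begin{theorem}\label{sym}
Let $\Omega$ be a bounded Lipschitz domain, convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Let $u$ be a solution of \eqref{P} which is symmetric decreasing in $x_1$. Then every eigenfunction of \eqref{L} with eigenvalue $\mu\leq0$ is even in $x_1$.
\end{theorem}

We know of two earlier approaches to this symmetry property. In \cite{DIS} it is proved for second eigenfunctions in smooth domains. That proof shows that the polarization of a second eigenfunction is again one. It then applies a strong maximum principle, two Hopf lemmas, and the integration by parts formula of \cite{RS}, which rests on fine boundary regularity. In a ball, Fall and Weth \cite[Section 4.1]{FW1} give a more direct argument, which is the closest to ours. They use a Picone identity to show that an antisymmetric element of the kernel would be a multiple of $\partial_1u$. To divide by $\partial_1u$ they need interior regularity and a Hopf-type lemma on $\{x_1=0\}$. The contradiction then comes from the blow-up of $\nabla u$ at the boundary, which requires the boundary Hopf lemma and boundary asymptotics for the gradient.

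We keep the idea of comparing with $\partial_1u$, but replace all these tools by the inequality \eqref{key}, which is obtained by completing a square. We apply it twice. With a difference quotient of $u$, it shows that a failure of Theorem~\ref{sym} would make $-\partial_1u$ a minimizer in the antisymmetric part of the energy space. With one explicit smooth function, it shows that this is impossible. The behavior of $u$ near $\partial\Omega$ plays no role.

The passage to the limit $R\to\infty$ follows the scheme of \cite{DIS}. However, convergence of the potentials in a Lebesgue norm already gives the compactness needed for the linear equations. We can thus dispense with compact embeddings of invariant functions, and treat uniqueness and nondegeneracy in one argument.

Section~\ref{sec:pre} collects the preliminaries, Section~\ref{sec:sym} proves Theorem~\ref{sym}, and Section~\ref{sec:large} proves Theorem~\ref{main}.

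\section{Notation and preliminary results}\label{sec:pre}

Integrals are over $\R^N$ unless indicated otherwise, and $|\cdot|_q$ is the norm of $L^q(\R^N)$. On $H^s:=H^s(\R^N)$ we use the scalar product
\[
\la w,z\ra:=\frac{c_{N,s}}2\iint\frac{(w(x)-w(y))(z(x)-z(y))}{|x-y|^{N+2s}}\,dx\,dy+\lambda\int wz
\]
and its norm $\|\cdot\|$, where $c_{N,s}>0$ is the normalizing constant of $(-\Delta)^s$. Let $\cH^s_0(\Omega)$ consist of the functions in $H^s$ that vanish a.e.\ outside $\Omega$. Then $u\in\cH^s_0(\Omega)$ solves \eqref{P} if
\begin{equation}\label{weak}
\la u,\zeta\ra=\int u^p\zeta\qquad\text{for all }\zeta\in\cH^s_0(\Omega),
\end{equation}
and \eqref{L} is understood in the same way.

We use the Sobolev embedding into $L^{p+1}$, in $\R^N$ and in a cube, and the compactness of the embeddings of $H^s$ into $L^2_{loc}$ and $L^{p+1}_{loc}$ \cite{DPV}. We also use that $C^\infty_c(\Omega)$ is dense in $\cH^s_0(\Omega)$ if $\Omega$ is $\R^N$ or a bounded Lipschitz domain \cite{FSV}.

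Three elementary facts will each be needed twice. First, if $w,z\in H^s\setminus\{0\}$ are non-negative and $wz=0$, then
\begin{equation}\label{disjoint}
\la w,z\ra=-c_{N,s}\iint\frac{w(x)z(y)}{|x-y|^{N+2s}}\,dx\,dy<0.
\end{equation}
Second, with $r:=\frac{p+1}{p-1}$,
\begin{equation}\label{wc}
V_n\to V\text{ in }L^r,\quad w_n\weakto w\text{ in }H^s\qquad\Longrightarrow\qquad\int V_nw_n^2\to\int Vw^2.
\end{equation}
Indeed, $(w_n^2)$ is bounded in $L^{(p+1)/2}$, the dual of $L^r$. So it suffices to consider $V_n=V\in C_c(\R^N)$, and then the convergence of $w_n$ in $L^2_{loc}$ applies.

Third, for $a,b\geq0$ let $M(a,b):=p\int_0^1(ta+(1-t)b)^{p-1}dt$, so that $a^p-b^p=M(a,b)(a-b)$ and $M(a,a)=pa^{p-1}$. Since $M$ is continuous and $0\leq M(a,b)\leq p(a+b)^{p-1}$, dominated convergence along subsequences gives, for non-negative functions,
\begin{equation}\label{M}
f_n\to f,\ \ g_n\to f\ \text{ in }L^{p+1}\qquad\Longrightarrow\qquad M(f_n,g_n)\to pf^{p-1}\ \text{ in }L^r.
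\end{equation}

\subsection{Antisymmetric functions}

Write $x=(x_1,x')$, $\sigma_ax:=(2a-x_1,x')$, $\sigma:=\sigma_0$, and $\Sigma:=\{x_1>0\}$. Until Section~\ref{sec:large}, \emph{even} and \emph{odd} refer to the variable $x_1$. If $w$ is odd, we denote by $w_\pm$ the \emph{odd} functions which equal $\max\{\pm w,0\}$ in $\Sigma$. Thus $w=w_+-w_-$ and $w_+w_-=0$.

We recall the standard reduction to the half-space (compare \cite{JW}). For $x,y\in\Sigma$ we have $|x-\sigma y|^2=|x-y|^2+4x_1y_1$, so the mean value theorem gives
\begin{equation}\label{k}
k(x,y):=\frac{c_{N,s}}{|x-y|^{N+2s}}-\frac{c_{N,s}}{|x-\sigma y|^{N+2s}}\geq\frac{2(N+2s)c_{N,s}\,x_1y_1}{|x-\sigma y|^{N+2s+2}}>0.
\end{equation}
Reflecting all integrals to $\Sigma$ and using $(a+b)^2=2a^2+2b^2-(a-b)^2$, we find for every measurable odd $w$ that
\[
\|w\|^2=\iint_{\Sigma\times\Sigma}(w(x)-w(y))^2k(x,y)\,dx\,dy+\int_\Sigma\Big(2\lambda+\int_\Sigma\frac{4c_{N,s}\,dy}{|x-\sigma y|^{N+2s}}\Big)w(x)^2\,dx.
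\]
Hence, if $w\in H^s$ is odd, then $\|w_\pm\|\leq\|w\|$ and
\begin{equation}\label{I}
I(w):=-\la w_+,w_-\ra=2\iint_{\Sigma\times\Sigma}w_+(x)w_-(y)k(x,y)\,dx\,dy\geq0.
\end{equation}
In particular, $\|w_++w_-\|^2=\|w\|^2-4I(w)$, and $I(w)=0$ only if $w$ has one sign in $\Sigma$.

\subsection{Least-energy solutions}

A \emph{least-energy solution} of \eqref{P} is a solution which minimizes $\frac12\|w\|^2-\frac1{p+1}|w|_{p+1}^{p+1}$ among all $w\in\cH^s_0(\Omega)\setminus\{0\}$ with $\|w\|^2=|w|_{p+1}^{p+1}$. By homogeneity, these are exactly the non-negative $u\in\cH^s_0(\Omega)$ with
\begin{equation}\label{S}
\|u\|^2=|u|_{p+1}^{p+1}=S(\Omega)^r,\qquad\text{where}\quad S(\Omega):=\inf_{w\in\cH^s_0(\Omega)\setminus\{0\}}\frac{\|w\|^2}{|w|_{p+1}^2}>0.
\end{equation}
They exist when $\Omega$ is bounded, by the compact embedding and the inequality $\||w|\|\leq\|w\|$.

We call $u$ \emph{symmetric decreasing in $x_1$} if it is even and nonincreasing in $|x_1|$, the latter in the sense that $u\leq u\circ\sigma_a$ a.e.\ in $\{x_1>a\}$ for each $a>0$. The next lemma is well known, and holds for all bounded solutions by moving planes \cite[Corollary 1.2]{JW}. For minimizers the usual polarization argument suffices (see \cite{BS,MVS}), and we include it.

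\begin{lemma}\label{mono}
If $\Omega$ is as in Theorem~\ref{sym}, then every least-energy solution $u$ of \eqref{P} is symmetric decreasing in $x_1$.
\end{lemma}

\begin{proof}
For $a\in\R$ let $z:=\frac12(u+u\circ\sigma_a)$ and $w:=\frac12(u-u\circ\sigma_a)$, and form $w_\pm$ and $I(w)$ relative to the half-space $\{x_1>a\}$. The two functions $z\pm(w_++w_-)$ arise from $u$ by exchanging its values on some of the pairs $\{x,\sigma_ax\}$, so they have the same $L^{p+1}$-norm as $u$. One of them always places the larger value at a point of the pair where $|x_1|$ is smallest. By the assumptions on $\Omega$, this function vanishes outside $\Omega$. Its squared norm is $\|u\|^2-4I(w)$, because symmetric and antisymmetric functions are orthogonal. By minimality $I(w)=0$, so $w$ has one sign in $\{x_1>a\}$. This sign is determined by
\[
2\int_{\{x_1>a\}}(x_1-a)w=\int(x_1-a)u=(b-a)\int u,\qquad b:=\frac{\int x_1u}{\int u}.
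\]
Thus $u=u\circ\sigma_b$, and $u\leq u\circ\sigma_a$ in $\{x_1>a\}$ for $a>b$. If $b\neq0$, then $u$ vanishes in the nonempty open set $\Omega\setminus\sigma_b(\overline\Omega)$. Testing \eqref{weak} with a non-negative bump function supported there contradicts \eqref{disjoint}. Hence $b=0$.
\end{proof}

\subsection{Ground states in $\R^N$}

A \emph{ground state} is a solution $Q\in H^s$ of \eqref{P} with $\Omega=\R^N$ such that $L_+:=(-\Delta)^s+\lambda-pQ^{p-1}$ has exactly one negative eigenvalue, counted with multiplicity. The following result is \cite[Proposition 3.1, Theorems 3 and 4]{FLS}, after scaling to $\lambda=1$.

\begin{proposition}\label{FLS}
Up to translations there is exactly one ground state $Q$. It is bounded and, when suitably centered, radial and strictly decreasing in $|x|$. Moreover, $\ker L_+=\operatorname{span}\{\partial_1Q,\ldots,\partial_NQ\}$.
\end{proposition}

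From now on $Q$ is the radial ground state. Since $Q$ is bounded, every weak solution $w\in H^s$ of $L_+w=0$ lies in the domain $H^{2s}(\R^N)$ of $L_+$, and hence in $\ker L_+$.

\section{Symmetry for the linearized problem}\label{sec:sym}

Step 1 below is a variant of the classical argument which shows that first eigenfunctions do not change sign. Its use in Step 3 is a weak form of Kato's inequality.

\begin{proof}[Proof of Theorem~\ref{sym}]
Let $V:=pu^{p-1}\in L^r$, and let $X$ be the space of odd functions in $\cH^s_0(\Omega)$. Suppose that an eigenfunction with $\mu\leq0$ is not even. Since $V$ is even, its odd part $w\in X\setminus\{0\}$ is also an eigenfunction, and so $\|w\|^2\leq\int Vw^2$. Therefore
\[
\Lambda:=\inf\Big\{\|w\|^2\ :\ w\in X,\ \int Vw^2=1\Big\}\leq1.
\]
By \eqref{wc}, the infimum is attained at some $v$. Replacing $v$ by $v_++v_-$, we may assume that $v\geq0$ in $\Sigma$. Define on $H^s$ the continuous bilinear form
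\[
\cB(w,z):=\la w,z\ra-\Lambda\int Vwz.
\]
After multiplying $v$ by a positive constant, we have
\[
\cB(w,w)\geq0\ \text{ for all }w\in X,\qquad\cB(v,v)=0,\qquad\int x_1v=\int u.
\]

\emph{Step 1. Let $\psi\in X$, let $\eta\in H^s$ be odd with $\eta\geq0$ in $\Sigma$, and put $w:=\psi-\eta$. Then}
\begin{equation}\label{key}
\cB(\eta,w_+)+I(w)\leq\tfrac14\cB(\psi,\psi).
\end{equation}

Although $\eta$ need not vanish outside $\Omega$, we have $|w_+|\leq|\psi|$, and so $w_+\in X$. Since $\eta=\psi-w_++w_-$ and $\cB(w_-,w_+)=-I(w)$, the left-hand side of \eqref{key} equals
\[
\cB(\psi-w_+,w_+)=\tfrac14\cB(\psi,\psi)-\cB\big(w_+-\tfrac12\psi,\,w_+-\tfrac12\psi\big)\leq\tfrac14\cB(\psi,\psi).
\]

\emph{Step 2. We have $v=-\partial_1u$ in the sense of distributions in $\R^N$.}
\smallskip

For $h\in(0,1)$ let
\[
\eta_h:=\frac{u(\cdot-he_1)-u(\cdot+he_1)}{2h},\qquad V_h:=M\big(u(\cdot-he_1),u(\cdot+he_1)\big).
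\]
Since $u$ is symmetric decreasing, $\eta_h\in H^s$ is odd and non-negative in $\Sigma$. A change of variables gives $\int x_1\eta_h=\int u$, and \eqref{M} gives $V_h\to V$ in $L^r$ as $h\to0$.

Fix an odd $\psi\in C^\infty_c(\Omega)$ with $\int x_1\psi=\int u$. Let $h<\operatorname{dist}(\operatorname{supp}\psi,\partial\Omega)$ and $w:=\psi-\eta_h$. As $|w_+|\leq|\psi|$, both translates $w_+(\cdot\pm he_1)$ are admissible in \eqref{weak}. Subtracting the two resulting identities yields $\la\eta_h,w_+\ra=\int V_h\eta_hw_+$. At the points of $\Sigma$ where $w_+\neq0$ we have $0\leq\eta_h<\psi$, so $0\leq\eta_hw_+\leq\psi^2$ in $\R^N$. Using $\Lambda\leq1$ and H\"older's inequality, we obtain
\begin{equation}\label{e1}
\cB(\eta_h,w_+)=\int(V_h-\Lambda V)\eta_hw_+\geq-|V_h-V|_r\,|\psi|_{p+1}^2.
\end{equation}
Next, $w$ is supported in a ball that depends only on $\Omega$. By \eqref{k}, $k(x,y)/(x_1y_1)$ has a positive lower bound for $x,y\in\Sigma$ in this ball. Moreover, $\int x_1w=0$ means that $\int x_1w_+=\int x_1w_-=\frac12\int|x_1w|$. Hence \eqref{I} gives
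\begin{equation}\label{e2}
\Big(\int|x_1w|\Big)^2=4\int x_1w_+\int x_1w_-\leq C\,I(w),
\end{equation}
with $C$ independent of $\psi$ and $h$. Combining \eqref{key}, \eqref{e1}, and \eqref{e2},
\[
\limsup_{h\to0}\int|x_1|\,|v-\eta_h|\leq\int|x_1|\,|v-\psi|+\big(C\,\cB(\psi,\psi)\big)^{1/2}.
\]
We may now let $\psi\to v$ in $H^s$: approximate $v$ by functions in $C^\infty_c(\Omega)$, take their odd parts, and multiply by factors tending to $1$. As $\cB(v,v)=0$, it follows that $\int|x_1|\,|v-\eta_h|\to0$.

An odd $\zeta\in C^\infty_c(\R^N)$ satisfies $|\zeta|\leq|\partial_1\zeta|_\infty|x_1|$, and therefore
\[
\int v\zeta=\lim_{h\to0}\int\eta_h\zeta=\int u\,\partial_1\zeta.
\]
For even $\zeta$ all these integrals vanish. This proves Step 2.
\medskip

\emph{Step 3. We reach a contradiction.}
\smallskip

Take an even, non-negative $\chi\in C^\infty_c(\Omega)\setminus\{0\}$ and $L>\operatorname{diam}\Omega$, and set
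\[
\widetilde\chi:=\tfrac12\big(\chi(\cdot-Le_1)+\chi(\cdot+Le_1)\big),\qquad\eta(x):=\int_0^{x_1}(\chi-\widetilde\chi)(t,x')\,dt.
\]
Note that $\Omega\subset\{|x_1|<L/2\}$, whereas $\widetilde\chi$ is supported in $\{|x_1|>L/2\}$. As $x_1$ runs from $0$ to $\infty$, the function $\eta(\cdot,x')$ first increases from $0$ and then decreases back to $0$. So $\eta\in C^\infty_c(\R^N)$ is odd and non-negative in $\Sigma$.

By Step 2 and Plancherel's theorem, $\la v,\eta\ra=\la u,\partial_1\eta\ra$. Also, $u$ and $\partial_1u=-v$ belong to $L^{p+1}(\R^N)$, so the chain rule gives $\partial_1(u^p)=-Vv$. Since $\Lambda\leq1$ and $v\eta\geq0$,
\[
\cB(v,\eta)\geq\la v,\eta\ra-\int Vv\eta=\la u,\chi-\widetilde\chi\ra-\int u^p(\chi-\widetilde\chi)=-\la u,\widetilde\chi\ra>0,
\]
where we used \eqref{weak} with $\zeta=\chi$, the fact that $u\widetilde\chi=0$, and \eqref{disjoint}.

On the other hand, \eqref{key} applied to $v$ and $\eps\eta$ gives $\cB(\eta,(v-\eps\eta)_+)\leq0$ for all $\eps>0$. As $\eps\to0$, the functions $(v-\eps\eta)_+$ stay bounded in $H^s$ and converge to $v_+=v$ in $L^2$, hence weakly in $H^s$. Thus $\cB(\eta,v)\leq0$, a contradiction.
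\end{proof}

\begin{remark}
The restrictions on $\lambda$ and $p$ entered this proof only through the coercivity of $\la\cdot,\cdot\ra$ on $\cH^s_0(\Omega)$ and the continuity of the embedding $H^s\subset L^{p+1}$. Theorem~\ref{sym} therefore holds for all $\lambda>-\lambda_1^s(\Omega)$, where $\lambda_1^s(\Omega)$ is the first Dirichlet eigenvalue of $(-\Delta)^s$, and also for $p=2^\star_s-1$ if $N>2s$. If $\Omega$ is moreover smooth, every solution is bounded \cite[Proposition 9.1]{RSV}, and hence symmetric decreasing in $x_1$ \cite[Corollary 1.2]{JW}. So the symmetry result \cite[Theorem 1.2]{DIS} is recovered in its full range. This is not needed below.
\end{remark}

\section{Uniqueness and nondegeneracy in large symmetric domains}\label{sec:large}

Let $D$ be as in Theorem~\ref{main}. Its symmetry and convexity imply that $0\in D$, so each compact set lies in $RD$ for all large $R$. In $RD$, Lemma~\ref{mono} and Theorem~\ref{sym} apply to each of the $N$ variables.

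\subsection{Convergence}

\begin{proposition}\label{conv}
If $R_n\to\infty$ and $u_n$ is a least-energy solution in $R_nD$, then $u_n\to Q$ in $L^{p+1}(\R^N)$.
\end{proposition}

\begin{proof}
It suffices to find a subsequence converging to $Q$. Let $S:=S(\R^N)$. Clearly $S(R_nD)\geq S$, and $S(R_nD)\to S$ because $C^\infty_c(\R^N)$ is dense in $H^s$. By \eqref{S},
\begin{equation}\label{levels}
\|u_n\|^2=|u_n|_{p+1}^{p+1}\to S^r.
\end{equation}

We bound the tails of $u_n$ by summing over cubes, as in Lions' vanishing lemma \cite{Lions}. Let $K_j:=j+(-\frac12,\frac12)^N$ for $j\in\mathbb Z^N$. Suppose that $|j_i|\geq m\geq1$ for some $i$. By Lemma~\ref{mono}, moving $K_j$ in unit steps towards $\{x_i=0\}$ produces $m$ disjoint cubes, on each of which the integral of $u_n^{p+1}$ is at least as large as on $K_j$. Hence $\int_{K_j}u_n^{p+1}\leq C/m$. The Sobolev inequality in each cube now gives
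\[
\sum_{\max_i|j_i|\geq m}\ \int_{K_j}u_n^{p+1}\leq\Big(\frac Cm\Big)^{1/r}\sum_j\Big(\int_{K_j}u_n^{p+1}\Big)^{\frac2{p+1}}\leq\frac{C'}{m^{1/r}}\|u_n\|^2,
\]
with constants independent of $n$ and $m$. Together with local compactness, this shows that a subsequence converges to some $u$ strongly in $L^{p+1}(\R^N)$ and weakly in $H^s$. The limit is non-negative and even in each variable.

By \eqref{levels}, $\|u\|^2\leq S^r=|u|_{p+1}^{p+1}$, and the definition of $S$ forces equality. So, for each $w\in H^s$, the $C^2$ function $t\mapsto\|u+tw\|^2-S|u+tw|_{p+1}^2$ has a minimum at $t=0$. As $|u|_{p+1}^{p-1}=S$, its first derivative shows that $u$ solves \eqref{weak} in $\R^N$. Its second derivative shows that
\[
\|w\|^2-p\int u^{p-1}w^2\geq0\qquad\text{whenever }\int u^pw=0.
\]
This quadratic form is negative at $w=u$, so $u$ is a ground state. By Proposition~\ref{FLS}, $u$ is a translate of $Q$. Being even in each variable, it equals $Q$.
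\end{proof}

\subsection{Nondegeneracy and uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Least-energy solutions exist for every $R$. If the theorem fails, there is a sequence $R_n\to\infty$ such that, for each $n$, one of the following holds in $R_nD$.
\begin{itemize}
\item There are two least-energy solutions $u_n\neq\widetilde u_n$. We then set $w_n:=u_n-\widetilde u_n$.
\item There is a degenerate least-energy solution $u_n$. We then set $\widetilde u_n:=u_n$, and let $w_n$ be an eigenfunction of \eqref{L} at $u_n$ with $\mu=0$.
\end{itemize}
In both cases $w_n\neq0$ is even in each variable, by Lemma~\ref{mono} and Theorem~\ref{sym}, and
\begin{equation}\label{wn}
\la w_n,\zeta\ra=\int V_nw_n\zeta\quad\text{for all }\zeta\in\cH^s_0(R_nD),\qquad\text{where }V_n:=M(u_n,\widetilde u_n).
\end{equation}
By Proposition~\ref{conv} and \eqref{M}, $V_n\to pQ^{p-1}$ in $L^r$.

Normalize $\|w_n\|=1$ and pass to a subsequence with $w_n\weakto w$ in $H^s$, hence also in $L^{p+1}$. Letting $n\to\infty$ in \eqref{wn} for fixed $\zeta\in C^\infty_c(\R^N)$, we find $L_+w=0$. Now $w(-x)=w(x)$, whereas by Proposition~\ref{FLS} every $z\in\ker L_+$ satisfies $z(-x)=-z(x)$. Thus $w=0$. Taking $\zeta=w_n$ in \eqref{wn} and using \eqref{wc}, we arrive at the contradiction
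\[
1=\|w_n\|^2=\int V_nw_n^2\to0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} F. Brock and A. Yu. Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{DGP} L. Damascelli, M. Grossi, and F. Pacella. Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 631--652.

\bibitem{D} E. N. Dancer. On the uniqueness of the positive solution of a singularly perturbed problem. \emph{Rocky Mountain J. Math.} 25 (1995), 957--975.

\bibitem{DP} A. DelaTorre and E. Parini. Uniqueness of least energy solutions to the fractional Lane-Emden equation in the ball. arXiv:2310.02228.

\bibitem{DMIS} F. De Marchis, I. Ianni, and A. Salda\~na. Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains. arXiv:2611.28503.

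\bibitem{DIS22} A. Dieb, I. Ianni, and A. Salda\~na. Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods. arXiv:2207.11199.

\bibitem{DIS} A. Dieb, I. Ianni, and A. Salda\~na. Uniqueness and nondegeneracy of least-energy solutions to fractional Dirichlet problems. arXiv:2310.01214. Theorem numbers refer to the arXiv version.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{FW1} M. M. Fall and T. Weth. Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations. arXiv:2310.10577.

\bibitem{FW2} M. M. Fall and T. Weth. Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation. arXiv:2405.02120.

\bibitem{FSV} A. Fiscella, R. Servadei, and E. Valdinoci. Density properties for fractional Sobolev spaces. \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 235--253.

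\bibitem{FL} R. L. Frank and E. Lenzmann. Uniqueness of non-linear ground states for fractional Laplacians in $\R$. \emph{Acta Math.} 210 (2013), 261--318.

\bibitem{FLS} R. L. Frank, E. Lenzmann, and L. Silvestre. Uniqueness of radial solutions for the fractional Laplacian. \emph{Comm. Pure Appl. Math.} 69 (2016), 1671--1726.

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg. Symmetry and related properties via the maximum principle. \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{JW} S. Jarohs and T. Weth. Symmetry via antisymmetric maximum principles in nonlocal problems of variable order. \emph{Ann. Mat. Pura Appl.} 195 (2016), 273--291.

\bibitem{K} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

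\bibitem{MVS} V. Moroz and J. Van Schaftingen. Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics. \emph{J. Funct. Anal.} 265 (2013), 153--184.

\bibitem{RS} X. Ros-Oton and J. Serra. The Pohozaev identity for the fractional Laplacian. \emph{Arch. Ration. Mech. Anal.} 213 (2014), 587--628.

\bibitem{RSV} X. Ros-Oton, J. Serra, and E. Valdinoci. Pohozaev identities for anisotropic integrodifferential operators. \emph{Comm. Partial Differential Equations} 42 (2017), 1290--1321.

\end{thebibliography}
\end{document}
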